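\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand\R{\mathbb R}
\newcommand\OO{\mathcal O}
\newcommand\NN{\mathcal N}
\newcommand\so{\mathfrak{so}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\ga{\gamma}
\newcommand\tg{\tilde g}
\newcommand\tX{\tilde X}
\newcommand\tu{\tilde u}
\newcommand\tga{\tilde\gamma}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[Invertible transformations of the metric]{Classification of invertible metric transformations with second derivatives of a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension $n\ge4$, the invertible covariant changes of a Lorentzian metric that involve a scalar field and its first two covariant derivatives. The transformation and its inverse are both assumed to be of this form and analytic near a cosmological background. There are four classes, one of which consists of the generalized disformal transformations of Takahashi, Motohashi and Minamitsuji. The proof combines the degeneracy of the symbol with rotational equivariance. Examples show that the list grows if the transformation may be singular at the background or the inverse may have higher order.
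\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a Lorentzian metric on a manifold of dimension $n$, let $\phi$ be a scalar field, and put $X=g^{-1}(d\phi,d\phi)$. A covariant substitution $g\mapsto\tg$ that fixes $\phi$ and has a local inverse identifies the solutions of a scalar-tensor theory with those of the transformed theory \cite{TMSK}.

The classical substitutions of this kind are Bekenstein's disformal transformations \cite{Be}
$$
\tg=A(\phi,X)\,g+B(\phi,X)\,d\phi^2 .
$$
They are the most general ones with first derivatives of $\phi$, and they can be inverted wherever $\tg$ is a metric and $\p\tX/\p X\ne0$. Applied to Horndeski's theory \cite{H}, they produce equations of higher order with no additional degrees of freedom \cite{ZG}.

With second derivatives the situation changes. The Hessian $\nabla^2\phi$ contains the Christoffel symbols, so that
\begin{equation}\label{T}
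\tg=T(\phi,d\phi,g,\nabla^2\phi)
\end{equation}
is a system of PDEs for $g$, and in general it has many solutions. Babichev, Izumi, Tanahashi and Yamaguchi \cite{BITY1,BITY2} used the method of characteristics to find invertibility conditions for first order transformations of two fields. They also proved that a simple extension of Bekenstein's formula by second derivatives is not invertible.

Invertible examples nevertheless exist. Takahashi, Motohashi and Minamitsuji \cite{TMM} considered
\begin{equation}\label{GD}
\tg=F_0\,g+F_1\,d\phi^2+2F_2\,d\phi\,dX+F_3\,dX^2,
\end{equation}
where the $F_i$ depend on $\phi$, $X$, $Y=g^{-1}(d\phi,dX)$ and $Z=g^{-1}(dX,dX)$. They showed that the following conditions suffice for invertibility:
\begin{equation}\label{cond}
\tX=f(\phi,X),\qquad f_X\ne0,\qquad
\det\frac{\p(\tilde Y,\tilde Z)}{\p(Y,Z)}\ne0 .
\end{equation}
This construction was extended to higher orders in \cite{Ta}, and it has been used to build new theories of gravity, see \cite{MK}. Other examples, based on conformal invariants, were given in \cite{BINTY}.

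Each of these constructions starts from an ansatz. As far as we know, the problem of finding all invertible transformations (\ref{T}) has remained open. We solve it for transformations that are analytic near a homogeneous isotropic cosmology and whose inverse, as in \cite{TMM}, is again of the form (\ref{T}).

\begin{theorem}\label{Th1}
Let $n\ge4$, and let the transformation (\ref{T}) be regular at a cosmological background. It has a regular inverse of the form (\ref{T}) if and only if it is non-degenerate and belongs to one of the classes {\rm I--IV}.
\end{theorem}

Regularity is defined in Section \ref{S1}. Non-degeneracy, which is an open condition at the background, is defined in Section \ref{S2}. The classes are listed in Section \ref{S4}, after two examples. Class I is that of \cite{TMM}. Classes III and IV contain transformations given by generating equations, in the manner of Lie's contact transformations.

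For the ansatz of \cite{TMM} we need no restriction on the background or on the order of the inverse.

\begin{theorem}\label{Th2}
Consider a transformation (\ref{GD}) with coefficients $F_i(\phi,X,Y,Z)$ analytic on a connected domain on which $X\tX\ne0$. If it is locally inverted by an analytic differential operator of any finite order, then (\ref{cond}) holds on an open dense set.
\end{theorem}

Both theorems are proved in Section \ref{S5}. In Section \ref{S6} we deduce that the tensor structure (\ref{GD}) is forced, although the coefficients can be more general than in \cite{TMM}. Section \ref{S7} shows what happens outside the hypotheses of Theorem \ref{Th1}.

\section{Transformations of the metric}\label{S1}

Everything below is local. We assume that $d\phi$ is timelike and use $t=\phi$ as a coordinate. Denote by $V$ the tangent space, and let $\tau=dt$, $E=\op{Ker}\tau$, $m=\dim E=n-1\ge3$. A metric is the same as a triple $(X,u,\ga)$, where
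$$
u=\nabla\phi/X,\qquad \ga=g|_E,\qquad g^{-1}=X\,u\ot u+\ga^{-1}.
$$
Here $X<0$, $\tau(u)=1$ and $\ga$ is positive definite. Let
$$
p=dX,\qquad k=\tfrac12L_u\ga .
$$
Since $\nabla^2\phi(u,\cdot)=p/(2X)$ and $\nabla^2\phi|_E=Xk$, the Hessian can be replaced by the pair $j=(p,k)\in V^*\oplus S^2E^*$. We write
$$
\nu=p(u),\qquad a=p|_E,\qquad k=\theta\ga+\sigma,\quad \op{tr}_\ga\sigma=0 .
$$

In coordinates $2k_{il}=u(\ga_{il})+\ga_{ir}\p_lu^r+\ga_{lr}\p_iu^r$. Thus $g\mapsto j$ is an operator of order one. Its symbol at $\xi\in V^*$ acts on a variation $\delta=(\delta_X,\delta_u,\delta_\ga)$, $\delta_u\in E$, by
\begin{equation}\label{sym}
D_\xi\delta=\bigl(\delta_X\,\xi,\ \tfrac12\xi(u)\,\delta_\ga+\xi|_E\odot\ga\delta_u\bigr),
\end{equation}
where $\alpha\odot\beta=\frac12(\alpha\ot\beta+\beta\ot\alpha)$. The images of the maps $D_\xi$ span $V^*\oplus S^2E^*$.

Covariance of (\ref{T}) means that $\tg=T(t,g,j)$ commutes with the group $\mathcal P\subset GL(V)$ fixing $\tau$. This group is transitive on the pairs $(u,\ga)$, with stabilizer $O(m)$. In a $\ga$-orthonormal frame of $E$ the transformation is therefore described by the number $\tX$, the vector $v=\tu-u\in E$ and the matrix $G$ of $\tga$. These are $O(m)$-equivariant functions of $(t,X,\nu,a,k)$, which we call a {\it jet}. In such a frame we identify vectors with covectors.

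We denote by $T'$ the derivative in $j$ at fixed $t,g$, and by $T_p,T_a,T_k$ its parts. The same notation is used for the components $\tX,v,G$. Equivariance gives
\begin{equation}\label{eqv}
T_a(Aa)+T_k([A,k])=(0,Av,[A,G]),\qquad A\in\so(m).
\end{equation}

A {\it cosmological background} is a germ at $t=t_0$ of a metric
$$
g_0=X_0(t)^{-1}dt^2+e^{2q_0(t)}\textstyle\sum(dx^i)^2 .
$$
Only finitely many derivatives of $g_0$ will matter, so we take it analytic. Its jet has $a=0$ and $\sigma=0$. We call $T$ {\it regular} at $g_0$ if $\tX,v,G$ are real analytic near this jet, with $\tX<0$ and $G>0$. Then $T(g_0)$ is also a cosmological background. As the domain of $T$ we take the set $U$ on which $|a|$, $|\sigma|$ and the deviations of $t,X,\nu,\theta$ from their background values are less than some $\epsilon$. The word {\it generic} will refer to an open dense subset.

\section{Invertible transformations}\label{S2}

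Let $\OO$ be a small ball around the background in the space whose coordinates are $t$ and the partial derivatives of $(X,u,\ga)$ of order $\le2$. There are two analytic maps on it,
$$
\pi=(t,g,j),\qquad \tilde\pi=(t,\tg,\tilde\jmath),
$$
where $\tilde\jmath$ is computed from $\tg=T(g)$. The first of them is a submersion.

\begin{dfn}
A regular transformation $T$ is {\it non-degenerate} if $\tilde\pi$ is a submersion at the background. It is {\it invertible} if there is a transformation $S$ of the form (\ref{T}), regular at $T(g_0)$, such that $S(T(g))=g$ on $\OO$.
\end{dfn}

At a point of $\OO$ we evaluate $T'$ at its $\pi$-image and $S'$ at its $\tilde\pi$-image. The symbol (\ref{sym}) for $\tg$ is denoted by $\tilde D_\xi$. The next lemma expresses the degeneracy of the symbol on which the method of \cite{BITY1,BITY2} is also based.

\begin{lemma}\label{L1}
Let $T$ be invertible. Then $T$ is non-degenerate, $T\circ S$ is the identity, and on $\OO$ we have, for all $\xi\in V^*$,
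\begin{gather}
S'\tilde D_\xi T'D_\xi=0,\qquad T'D_\xi S'\tilde D_\xi=0,\label{A}\\
S'\tilde D_\xi T_k=0,\qquad T'D_\xi S_k=0.\label{B}
\end{gather}
Moreover $\op{rank}T'=\op{rank}S'$. If $\tX=X$, then also $\op{rank}T_k=\op{rank}S_k$.
\end{lemma}

\begin{proof}
Take an analytic metric representing a point of $\OO$. The linearizations of $T$ and $S$ along it are square matrices of differential operators, and $\ell_S\ell_T=1$. Differential operators with convergent power series as coefficients form a Noetherian domain \cite{Bj}, which therefore embeds in a skew field. Hence $\ell_T\ell_S=1$ as well.

Thus $\ell_T$ is surjective on germs, and the map from $(l+1)$-jets of $g$ to $l$-jets of $\tg$ is a submersion for every $l$. For $l=1$ this shows that $\tilde\pi$ is a submersion. For $l=2$ it shows that every 2-jet near that of $T(g_0)$ is attained, so $T\circ S\circ T=T$ implies $T\circ S=\op{id}$.

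The symbols of $\ell_T$ and $\ell_S$ are $T'D_\xi$ and $S'\tilde D_\xi$, which gives (\ref{A}). To get (\ref{B}), apply (\ref{A}) to $(0,0,\delta_\ga)$ and cancel the factor $\xi(u)$, respectively $\xi(\tu)$.

Finally, the rank of the map $(t,g,\tg)$ on $\OO$ can be computed through either of the submersions $\pi,\tilde\pi$, and this yields $\op{rank}T'=\op{rank}S'$. If $\tX=X$, then $\tilde p=p$, and the map $(t,p,g,\tg)$ yields the last claim in the same way.
\end{proof}

If $\tX$ does not depend on $j$, then $\tX=f(t,X)$, and non-degeneracy implies $f_X\ne0$. The substitution that changes only the first entry of $(X,u,\ga)$ by $f$ is an invertible Bekenstein transformation. Composing with its inverse, we may assume in this case that $\tX=X$. This affects neither $v$ and $G$ nor the invertibility of $T$.

\section{Two examples}\label{S3}

We first record how $k$ changes when $\tu=u$. Suppose $E=\bigoplus E_i$ is a $\ga$-orthogonal splitting with projectors $P_i$, which may vary from point to point, and let $G=\sum e^{2s_i}P_i$. Use a frame of $E$ invariant under the flow of $u$, and denote the derivative along $u$ by a dot. For the endomorphism $K=\ga^{-1}k=\frac12\ga^{-1}\dot\ga$ the relation $\tga=\ga G$ gives $\tilde K=G^{-1}KG+\frac12G^{-1}\dot G$. Since $P_i\dot P_lP_i=0$ for all $i,l$, we obtain
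\begin{equation}\label{blk}
P_i\tilde KP_i=P_iKP_i+\dot s_iP_i .
\end{equation}
In particular, if $\tga=e^{2s}\ga$, then $\tilde\theta=\theta+\dot s$, and $\sigma$ is unchanged as an endomorphism.

When $a\ne0$ we have the splitting $E_1=\R\,\ga^{-1}a$, $E_2=\op{Ker}a$. Let $\theta_i$ be the mean eigenvalue of $k|_{E_i}$, and let $\sigma_a$ be the trace-free part of $k|_{E_2}$, viewed as an endomorphism. For a transformation adapted to this splitting and with $\tX=X$, we have
\begin{equation}\label{inv}
\tilde\nu=\nu,\qquad |\tilde a|^2=e^{-2s_1}|a|^2,\qquad
\tilde\sigma_a=\sigma_a,\qquad \tilde\theta_i=\theta_i+\dot s_i .
\end{equation}

\smallskip

Our first example is
$$
\tX=X,\quad \tu=u,\quad \tga=\ga+\Psi\,a\ot a,\qquad
\Psi=|a|^2\theta_2=\frac{|a|^2\op{tr}k-k(a,a)}{m-1}.
$$
Here $s_2=0$, so $\tilde\theta_2=\theta_2$. Consequently $\Psi(1-\Psi|\tilde a|^2)=|\tilde a|^2\tilde\theta_2$. This determines $\Psi$ as an analytic function of the jet of $\tg$, and so the transformation is invertible.

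\smallskip

The second example is a Legendre transformation:
$$
\tX=\theta/\nu,\qquad \tu=u,\qquad \tga=e^{-2X\tX}\ga .
$$
We find $\tilde\theta=\theta-\nu\tX-X\tilde\nu=-X\tilde\nu$. The inverse is therefore $X=-\tilde\theta/\tilde\nu$, $\ga=e^{2X\tX}\tga$. Both maps are regular at any background with $\theta\nu<0$ and $\tilde\nu\ne0$.

\section{The four classes}\label{S4}

In the following list all transformations are regular, and $\Lambda,\Omega,\Psi$ are analytic invariant functions of the jet. In classes III and IV the endomorphisms $\sigma_a$ and $\sigma$ enter through their eigenvalues.

\medskip

{\bf Class I.} $\tX=f(t,X)$, $v=\Lambda a$, $G=\Omega\,1+\Psi\,a\ot a$, where $\Lambda,\Omega,\Psi$ depend only on $t,X,\nu,|a|^2$.

\smallskip

{\bf Class II.} $\tX=f(t,X)$, $v=0$, $G=\Omega\,1$, where $\Omega=\Omega(t,X,\nu,a,\sigma)$ does not depend on $\theta$.

\smallskip

{\bf Class III.} $\tX=f(t,X)$, $v=0$, $G=\Omega\,1+\Psi\,a\ot a$ with $\Psi\not\equiv0$. The eigenvalues $e^{2s_1}=\Omega+\Psi|a|^2$ and $e^{2s_2}=\Omega$ satisfy one of two conditions.
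\begin{itemize}
\item[(a)] They depend only on $t,X,\nu,|a|^2,\sigma_a$.
\item[(b)] Near a generic jet they are found from equations
\begin{gather*}
h(t,X,s_1,s_2)=0,\\
F(t,X,s_1,s_2,\nu,|a|^2,\sigma_a,\Theta)=0,\qquad \Theta=h_{s_1}\theta_1+h_{s_2}\theta_2 .
\end{gather*}
\end{itemize}

{\bf Class IV.} $\tX'\not\equiv0$, $v=0$, $G=e^{2s}1$, and one of two conditions holds.
\begin{itemize}
\item[(a)] $\tX$ and $s$ depend only on $t,X,\sigma$.
\item[(b)] Near a generic jet they are found from equations
$$
s=h(t,X,\tX),\qquad F(t,X,\tX,\sigma,\Theta)=0,\qquad \Theta=\theta+h_X\nu .
$$
\end{itemize}

In both cases (b) the functions $h,F$ are analytic, and the system must have nonzero Jacobian with respect to its two unknowns.

Since $Y=X\nu$ and $Z=X\nu^2+|a|^2$, class I consists of transformations from \cite{TMM}. Class IV overlaps with the constructions of \cite{BINTY}, see Section \ref{S6}. The examples of Section \ref{S3} belong to III(b), with $h=s_2$, and to IV(b), with $h=-X\tX$ and $F=\Theta$.

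Let us make non-degeneracy explicit. {\it In classes I--III it is equivalent to $f_X\ne0$.} To see this, note first that $\Omega_\theta=0$ at $a=0$. This needs proof only for III(b). There the vector $(\p_\theta s_1,\p_\theta s_2)$ is tangent to $h=0$, so shifting $(\theta_1,\theta_2)$ along it does not change the equations. Hence $\sum_i\p_{\theta_i}s_2\,\p_\theta s_i=0$. As $a\to0$ along a ray, this becomes $(\p_\theta s_2)^2=0$.

The derivatives of invariant functions in $a$ and $\sigma$ vanish on the background. The linearization along it is therefore
\begin{gather*}
\tilde\delta_X=f_X\delta_X,\qquad
\tilde\delta_u=\delta_u+\Lambda\ga^{-1}(d\delta_X|_E),\\
\tilde\delta_\ga=\Omega\delta_\ga+(\Omega_X\delta_X+\Omega_\nu\dot\delta_X)\ga .
\end{gather*}
This triangular operator is invertible when $f_X\ne0$, which proves the claim.

{\it In class IV non-degeneracy means that the map
$(X,\nu,\theta,\dot\nu,\dot\theta)\mapsto(\tX,\tilde\nu,\tilde\theta)$, computed on cosmological metrics, has rank 3.} Indeed, the components $\tu,\tga,\tilde\sigma$ of $\tilde\pi$ can be varied freely through $u,\ga,\sigma$. When the rank is 3, the component $\tilde a$ can be varied freely through the spatial derivatives of $X,\nu,\theta$.

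\section{Proof of the main results}\label{S5}

We begin with the lemma that determines the shape of $G$. At a given jet split $E$ into the eigenspaces of $G$. Let $\NN\subset S^2E^*$ be the space of forms whose diagonal blocks for this splitting vanish. Then $\NN=\{[A,G]:A\in\so(m)\}$ is the tangent space to the $O(\ga)$-orbit of $\tga$. The splitting is symmetric in the two metrics, so $\NN$ is also the tangent space to the $O(\tga)$-orbit of $\ga$.

\begin{lemma}\label{L2}
Let $T$ be regular, with $G_k(\NN)=0$ at generic jets near the background. Then $G=\Omega\,1+\Psi\,a\ot a$ near the background, with analytic $\Omega$ and $\Psi$.
\end{lemma}

\begin{proof}
By analyticity, $G_k([A,G])=0$ on all of $U$ for every $A\in\so(m)$. Thus $G$ is a first integral of the vector field $[A,G]$ on the space of $k$. The trajectories of this field are therefore straight lines, as for the quasi-translations of Gordan and Noether \cite{GN}. It follows that $G$ does not change when $k$ moves in $k+\NN$, as long as the jet stays in the convex set $U$.

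Fix a jet with $a\ne0$ and $|\sigma|<\epsilon/10$, and suppose that $G$ is not scalar. Replacing $k$ by its block diagonal part changes neither $G$ nor $\theta$ and does not increase $|\sigma|$. So assume that $k$ is block diagonal.

If $A\in\so(m)$ has zero diagonal blocks, then $[A,k]\in\NN$, and (\ref{eqv}) reads
$$
G_a(Aa)=[A,G].
$$
The right side is nonzero for $A\ne0$. Hence $A\mapsto Aa\in a^\perp$ is injective on these matrices, and the multiplicities $m_i$ of the eigenvalues satisfy $\sum_{i<l}m_im_l\le m-1$. They must be $1$ and $m-1$. Let $\zeta$ be a unit vector of the simple eigenline. We have to show that $\zeta$ is parallel to $a$.

Let $z=c\zeta+z'$, $z'\perp\zeta$, be a unit vector with $c\ge\frac12$ and $|1-2c^2|\ge\frac12$. Put
$$
\lambda=\frac{\sigma(z',z')-c^2\sigma(\zeta,\zeta)}{1-2c^2},\qquad
y=\frac{\lambda z'-\sigma z'}{c}\perp\zeta .
$$
Then $z$ is an eigenvector of $k^*=k+\zeta\ot y+y\ot\zeta\in k+\NN$, with eigenvalue $\theta+\lambda$. We have $|\lambda|\le2|\sigma|$ and $|y|\le6|\sigma|$, so the jet with $k^*$ in place of $k$ lies in $U$ and has the same $G$. Every orthogonal map fixing $a$ and $k^*$ must therefore preserve the line $\R\zeta$.

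Suppose the angle between $\R\zeta$ and $\R a$ is at least $\pi/6$. Since $\dim a^\perp\ge2$, we can choose $z\perp a$ with $c=\frac12$. The reflection in $z^\perp$ fixes $a$ and $k^*$ but moves $\R\zeta$, which is impossible.

So the angle is less than $\pi/6$, and we can take $z=\pm a/|a|$, with $c>\sqrt3/2$. The map that fixes $z$ and reverses $z^\perp$ preserves $a$ and $k^*$. It preserves $\R\zeta$ only if $\zeta=z$.

This proves the formula for $a\ne0$. It gives $a_3G_{12}=a_2G_{13}=a_1G_{23}$, so $a_1a_2$ divides $G_{12}$. Hence $\Psi=G_{12}/(a_1a_2)$ is analytic, and so is $\Omega$.
\end{proof}

We now treat the transformations that mix $X$ with the Hessian.

\begin{lemma}\label{L3}
An invertible transformation with $\tX'\not\equiv0$ belongs to class {\rm IV}.
\end{lemma}

\begin{proof}
The $X$-component of $S$ depends on $\tilde\jmath$, because a relation $X=\tilde f(t,\tX)$ would make $\tX$ independent of $j$. So the hypothesis is symmetric in $T$ and $S$. We work at a generic point of $\OO$.

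Suppose a linear functional $\lambda$ annihilates $\op{Im}S_k$ but not $\op{Im}S'$. Then $\lambda S'(\tilde p,\tilde k)=\tilde p(w)$ for a nonzero $w\in V$. The first equation of (\ref{A}) gives $\xi(w)\,\tX'D_\xi=0$ for all $\xi$, whence $\tX'=0$. This contradiction and its symmetric counterpart show that
\begin{equation}\label{im}
\op{Im}S'=\op{Im}S_k,\qquad \op{Im}T'=\op{Im}T_k .
\end{equation}

Suppose $v\ne0$. By (\ref{eqv}) and (\ref{im}) the image of $T_k$ contains all $(0,Av,[A,G])$, so $\op{rank}T'\ge m-1\ge2$. Apply the first equation of (\ref{B}) to these vectors, with $\xi(\tu)=0$ and $\xi|_E$ arbitrary. We find that $S_k$ vanishes on $E^*\odot G(v^\perp)$, which is a hyperplane in $S^2E^*$. Thus $\op{rank}S'=\op{rank}S_k\le1$, contrary to Lemma \ref{L1}. Hence $v=0$.

By (\ref{B}) and (\ref{im}),
\begin{equation}\label{C}
T'D_\xi\delta=0\quad\text{for all }\delta\in\op{Im}S',\ \xi\in V^*.
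\end{equation}
Every such $\delta$ has $\delta_u=0$, and some have $\delta_X\ne0$. Taking $\xi(u)=0$ we get $T_a=0$. By equivariance of $S$, its image contains $(0,0,\NN)$, and taking $\xi=\tau$ we get $T_k(\NN)=0$. Lemma \ref{L2} together with $T_a=0$ now gives $G=e^{2s}1$, where $\tX$ and $s$ depend only on $t,X,\nu,\theta,\sigma$.

The elements of $\op{Im}S'$ consequently have the form $(\delta_X,0,2q\ga)$. For $\xi=\tau$, equation (\ref{C}) says that $\tX$ and $s$ are annihilated by $\delta_X\p_\nu+q\,\p_\theta$. If $\op{rank}T'=2$, the pair $(\delta_X,q)$ is arbitrary, and we are in case (a).

If $\op{rank}T'=1$, then locally $s=h(t,X,\tX)$. Varying $\ga=e^{-2s}\tga$ at fixed $\tg$ gives $q=-h_X\delta_X$. The graph of $\tX$ is a hypersurface in the space of $(t,X,\tX,\nu,\theta,\sigma)$, and we have shown that it is tangent to $\p_\nu-h_X\p_\theta$. The first integrals of this field are $t,X,\tX,\sigma$ and $\theta+h_X\nu$. Writing the equation of the graph in terms of them, we obtain case (b).
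\end{proof}

Next we show that a transformation which moves $u$ cannot involve $k$.

\begin{lemma}\label{L4}
If $T$ is invertible, $\tX=X$ and $v\not\equiv0$, then $T_k=0$.
\end{lemma}

\begin{proof}
Assume $T_k\not\equiv0$ and work at a generic point of $\OO$. Write $a=\rho e$ with $|e|=1$, $\rho>0$. Let $\mathcal M\subset S^2E$ be the annihilator of $\op{Ker}S_k$. By Lemma \ref{L1}, $\dim\mathcal M=\op{rank}T_k>0$.

For $\mu\in\mathcal M$, the first equation of (\ref{B}), taken with $\xi=\tau$ and with $\xi(\tu)=0$, gives
\begin{equation}\label{m1}
\langle\mu,G_k(\kappa)\rangle=0,\qquad \mu Gv_k(\kappa)=0\qquad(\kappa\in S^2E^*).
\end{equation}
The first equation of (\ref{A}), applied to $\delta=(1,0,0)$, gives
\begin{equation}\label{m2}
Q(\xi):=\tfrac12\xi(\tu)\langle\mu,G_p(\xi)\rangle+\xi\bigl(\mu Gv_p(\xi)\bigr)=0\qquad(\xi\in V^*).
\end{equation}

We will use the following remark twice. Let $b\perp e$ be an equivariant vector function of the jet, analytic for $a\ne0$ and not identically zero. Then generically $b_k$ maps onto $e^\perp$. Indeed, the rotations fixing $e$ produce all directions in $e^\perp$ orthogonal to $b$. Also $b=0$ when $\sigma=0$, so $|b|^2$ is not independent of $k$, and this produces the remaining direction.

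\smallskip

{\it Step 1: $v$ is parallel to $e$.} Otherwise the remark applies to the component of $v$ orthogonal to $e$. Then $\op{rank}v_k\ge m-1$, so $\dim\mathcal M\ge2$. But by (\ref{m1}) all $\mu\in\mathcal M$ vanish on a common hyperplane, so $\dim\mathcal M\le1$. Therefore $v=we$ with $w\ne0$.

For $y\in E$ let $\xi_y$ be the covector with $\xi_y(u)=0$ and $\xi_y|_E=\ga y$. If $y\perp e$, then $\xi_y(\tu)=0$. Let $A_y=ye^T-ey^T$. By (\ref{eqv}),
\begin{equation}\label{rot}
T_p(\xi_y)\equiv\rho^{-1}\bigl(0,wy,[A_y,G]\bigr)\mod\op{Im}T_k\qquad(y\perp e).
\end{equation}
Terms from $\op{Im}T_k$ do not contribute to $Q$ or to its polarization, because of (\ref{m1}). So $Q(\xi_y)=0$ says that the $e^\perp$-block of $\mu G$ is skew.

On the other hand, $[A,G]\in\op{Im}G_k$ for $A\in\so(e^\perp)$. Hence $\op{tr}(\mu[A,G])=0$ for these $A$, which says that the same block is symmetric. Thus
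\begin{equation}\label{zero}
y\cdot\mu Gy'=0\qquad\text{for all }y,y'\perp e .
\end{equation}

{\it Step 2: $e$ is an eigenvector of $G$.} Otherwise $e$ and $e'=G^{-1}e$ are independent, and (\ref{zero}) gives $\mathcal M\subset\langle e\ot e,\ e'\ot e'\rangle$. The remark, applied to the component of $Ge$ orthogonal to $e$, gives $\dim\mathcal M\ge m-1\ge2$. So the inclusion is an equality.

By (\ref{m1}), both $e\cdot Ge$ and $e\cdot G^{-1}e$ are then independent of $k$. Their product is 1 at $\sigma=0$, where $G$ commutes with $O(e^\perp)$, and hence it is 1 everywhere. This is the case of equality in the Cauchy--Schwarz inequality, which forces $e$ to be an eigenvector after all.

\smallskip

{\it Step 3: the equation for $w$.} Let $Ge=\alpha e$. By (\ref{zero}), a nonzero $\mu\in\mathcal M$ has the form $e\ot z+z\ot e$ with $z\ne0$. Then $\mu Ge\ne0$, and (\ref{m1}) gives $w_k=0$. Thus $w=w(t,X,\nu,\rho)$. Restricting $v$ to a line in the space of $a$, we see that $w$ is analytic at $\rho=0$ and odd in $\rho$.

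The covector $\eta=\xi_e-w\tau$ satisfies $\eta(\tu)=0$ and $v_p(\eta)=\beta e$, where $\beta=w_\rho-ww_\nu$. Evaluate $Q$ on $\eta$, and evaluate its polarization on the pairs $(\eta,\xi_y)$ and $(\tau,\xi_y)$ with $y\perp e$. Using (\ref{rot}) we obtain
\begin{gather*}
\alpha\beta\,z\cdot e=0,\\
\rho^{-1}w\,z\cdot Gy+\alpha\beta\,z\cdot y=0,\\
\rho^{-1}z\cdot(\alpha y-Gy)+\alpha w_\nu\,z\cdot y=0 .
\end{gather*}
Adding $w$ times the third equation to the second gives $(w+\rho w_\rho)\,z\cdot y=0$. Since $z\ne0$, we conclude that
$$
(w_\rho-ww_\nu)(w+\rho w_\rho)=0
$$
at generic jets, and hence identically. Write $w=w_d(t,X,\nu)\rho^d+\dots$ with $d\ge1$ and $w_d\not\equiv0$. The lowest term of the product is $d(d+1)w_d^2\rho^{2d-1}\not\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
{\it Necessity.} Let $T$ be invertible. It is non-degenerate by Lemma \ref{L1}. By Lemma \ref{L3} and the end of Section \ref{S2} we may assume $\tX=X$.

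If $v\not\equiv0$, Lemma \ref{L4} shows that $v$ and $G$ are equivariant analytic functions of the single vector $a$, with parameters $t,X,\nu$. Restriction to a line shows that they have the form required in class I.

Let $v=0$. Then $S'$ has only a $\ga$-component, and the second equation of (\ref{A}) reads $\xi(u)\,T_kS'\tilde D_\xi=0$. Hence
\begin{equation}\label{D}
G_k(\op{Im}S')=0 .
\end{equation}
Since $\NN\subset\op{Im}S'$, Lemma \ref{L2} gives $G=\Omega\,1+\Psi\,a\ot a$.

Suppose $\Psi\equiv0$. Either $\Omega'\equiv0$, or generically $\op{Im}S'=\R\ga$. In both cases $\Omega_\theta=0$, and $T$ is of class II.

Suppose $\Psi\not\equiv0$. Since $G_k(\NN)=0$, the functions $s_1,s_2$ depend only on $t,X,\nu,|a|^2,\sigma_a,\theta_1,\theta_2$. At a generic point of $\OO$ let $\Sigma\subset\R^2$ be the image under $(ds_1,ds_2)$ of the tangent vectors with $dt=dX=0$. It is nonzero, because $s_1-s_2$ vanishes at $a=0$ but not identically.

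The $s_i$ are invariant under $\mathcal P$, which is transitive on $(u,\ga)$ and on $(\tu,\tga)$, and both $\pi$ and $\tilde\pi$ are submersions. So the whole of $\Sigma$ is obtained by varying $j$ at fixed $t,g$, and also by varying $\tilde\jmath$ at fixed $t,\tg$. The second description gives
$$
\op{Im}S'=\NN\oplus\{c_1\ga|_{E_1}+c_2\ga|_{E_2}:(c_1,c_2)\in\Sigma\}.
$$
By (\ref{D}), $s_1$ and $s_2$ are annihilated by $c_1\p_{\theta_1}+c_2\p_{\theta_2}$ for all $(c_1,c_2)\in\Sigma$.

If $\dim\Sigma=2$, this is case III(a). If $\dim\Sigma=1$, there is locally one relation $h(t,X,s_1,s_2)=0$, and $\Sigma$ is spanned by $(h_{s_2},-h_{s_1})$. The graph of $(s_1,s_2)$ is a hypersurface in $\{h=0\}$, tangent to $h_{s_2}\p_{\theta_1}-h_{s_1}\p_{\theta_2}$. Writing its equation in the first integrals of this field, we obtain case III(b).

\smallskip

{\it Sufficiency.} Let $T$ be non-degenerate. In classes I--III we normalize $\tX=X$.

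In class I we have $\tilde\nu=\nu+\Lambda|a|^2$ and $|\tilde a|^2=|a|^2/(\Omega+\Psi|a|^2)$. Near $a=0$ these equations can be solved analytically for $\nu$ and $|a|^2$. Then $\ga=(\tga-\Psi\,a\ot a)/\Omega$ and $u=\tu-\Lambda\ga^{-1}a$, as in \cite{TMM}.

In class II, written in a $\tga$-orthonormal frame, the conformal factor $\omega$ satisfies $\omega=\Omega(t,X,\nu,\omega^{1/2}\tilde a,\tilde\sigma)$. The implicit function theorem applies at $\tilde a=0$.

In case IV(a) non-degeneracy gives $\p\tX/\p X\ne0$. Since $\tilde\sigma=\sigma$, we can recover first $X$ and then $s$.

In the remaining cases it is enough to show that at generic points of $\OO$ the differential of $g$ vanishes on $\op{Ker}d\tilde\pi$. As $\tilde\pi$ is a submersion, the same then holds at all points near the background. So $g=S\circ\tilde\pi$ for a unique analytic germ $S$, which is equivariant because $g$ and $\tilde\pi$ are.

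Consider class III. By (\ref{inv}), all arguments of the two equations that determine $s_1,s_2$ can be expressed through $(s_1,s_2,\tilde\pi)$. For the argument $\Theta$ in case (b) we differentiate $h=0$ along $u$ and get
$$
\Theta=h_{s_1}\tilde\theta_1+h_{s_2}\tilde\theta_2+h_t+h_X\nu .
$$
At generic points these arguments are independent functions of $(s_1,s_2,\tilde\pi)$, so the two equations remain independent. Hence the map $(s_1,s_2,\tilde\pi)$ sends a neighborhood in $\OO$ into a submanifold of codimension 2, and its rank cannot exceed that of the submersion $\tilde\pi$. This means that $ds_1$ and $ds_2$ vanish on $\op{Ker}d\tilde\pi$. The metric $g$ is determined by $\tg,\tilde a,s_1,s_2$, so its differential vanishes there too.

In case IV(b), formula (\ref{blk}) gives $\tilde\sigma=\sigma$ and $\Theta=\tilde\theta-h_t-h_{\tX}\tilde\nu$. So $F=0$ is one equation with nonzero differential on $(X,\tilde\pi)$. The same count shows that $dX$ vanishes on $\op{Ker}d\tilde\pi$. Since $u=\tu$ and $\ga=e^{-2h}\tga$, so does the differential of $g$.
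\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The variables $(X,u,\ga)$ make sense whenever $X\ne0$, with $\ga$ possibly indefinite. The transformation differentiates only $X$, so its linearization along an analytic metric has the form
$$
\ell_T\delta=T_p(d\delta_X)+\delta_XT_X+C(\delta_u,\delta_\ga),
$$
where $C$ has order zero. As in Lemma \ref{L1}, the operator $\ell_T$ has a two-sided inverse; that argument does not use the order of $S$.

Near a generic jet $C$ has constant rank, and it is injective because $\ell_T$ is. Its image is thus the kernel of a functional $\lambda$. In an adapted basis $\ell_T$ is block triangular. One diagonal block is the identity, and the other is the scalar operator
$$
\delta_X\mapsto\lambda T_p(d\delta_X)+\lambda(T_X)\,\delta_X .
$$
An invertible scalar operator has order zero, so $\lambda T_p=0$ and $\lambda(T_X)\ne0$.

By equivariance, $\op{Im}C+\op{Im}T_p$ contains the tangent space to the $\mathcal P$-orbit of $\tg$, which is the hyperplane $\tilde\delta_X=0$. Therefore $\lambda$ is proportional to $\tilde\delta_X$. It follows that $\tX=f(\phi,X)$ with $f_X\ne0$, and that $(u,\ga)\mapsto(\tu,\tga)$ is a local diffeomorphism at fixed $t,X,p$.

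Where $d\phi\wedge dX\ne0$, the quantities $\tilde Y,\tilde Z$ are independent functions of $(\tu,\tga)$, and hence of $(u,\ga)$. They depend on $(u,\ga)$ only through $Y,Z$. This gives the last condition in (\ref{cond}).
\end{proof}

\section{Applications}\label{S6}

A general transformation (\ref{T}) may contain the tensor $\nabla^2\phi$, its matrix powers and the covectors obtained by applying them to $d\phi$. The classification reduces all of these to $g$, $d\phi$ and $dX$. Under the hypotheses of Theorem \ref{Th1}, this removes the ansatz from the non-invertibility result of \cite{BITY2}.

\begin{cor}\label{C1}
Every invertible regular transformation in dimension $n\ge4$ has the form (\ref{GD}), where the $F_i$ are analytic scalar functions of the jet. If it changes the direction of $\nabla\phi$, then the $F_i$ depend only on $\phi,X,Y,Z$.
\end{cor}

\begin{proof}
In all four classes $v=\Lambda a$ and $G=\Omega\,1+\Psi\,a\ot a$. Put $\bar a=dX-\nu\,d\phi$. Pulling $\tga$ back by the projection $V\to E$ along $\tu$, we find
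\begin{multline*}
\tg=\tX^{-1}d\phi^2+\Omega\bigl(g-X^{-1}d\phi^2-2\Lambda\,\bar a\,d\phi+\Lambda^2|a|^2d\phi^2\bigr)\\
+\Psi\bigl(\bar a-\Lambda|a|^2d\phi\bigr)^2 .
\end{multline*}
The coefficient $\Lambda$ can be nonzero only in class I.
\end{proof}

Suppose a transformation and its inverse are both of the form (\ref{T}) and analytic at the vacuum $d\phi=0$, $\nabla^2\phi=0$. Such a pair is covered as well, since Minkowski space with a small constant timelike gradient of $\phi$ is a cosmological background.

As another application, take a conformal transformation $\tg=e^{2s}g$ whose factor involves the Hessian. Then $\tX=e^{-2s}X$, so an invertible one belongs to class IV and satisfies $s=h$ with $h=\frac12\log(X/\tX)$. Thus it is invertible exactly when
$$
s=s\Bigl(\phi,X,\sigma,\ \theta+\frac{\nu}{2X}\Bigr)
$$
and $\p\tX/\p X\ne0$ in these variables. The last two arguments are built from the conformally invariant metric $|X|g$. So in our setting the construction of \cite{BINTY} by conformal invariants yields all invertible conformal transformations.

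\section{Singular transformations and inverses of higher order}\label{S7}

Let $a^\sharp=\ga^{-1}a$, and consider the vector
$$
B=|a|^2Ka^\sharp-a(Ka^\sharp)\,a^\sharp\in\op{Ker}a ,
$$
which is polynomial in the jet. In both examples below $\tX=X$ and $\tu=u$, and the conclusion of Corollary \ref{C1} fails.

First let $\zeta$ be the unit covector proportional to $\ga B$, and put $\tga=\ga+\zeta\ot\zeta$. The two metrics have the same $a^\sharp$, and $\tilde k=k$ on $\op{Ker}\zeta$. Since $a^\sharp\in\op{Ker}\zeta$, the restriction of $\tilde k(a^\sharp,\cdot)$ to $\op{Ker}a$ is again proportional to $\zeta$. Hence $\tilde\zeta=\pm\sqrt2\,\zeta$ wherever $\tilde B\ne0$, and the inverse is $\ga=\tga-\frac12\tilde\zeta\ot\tilde\zeta$. It has the form (\ref{T}), but both maps are singular at $B=0$. So regularity cannot be omitted from Theorem \ref{Th1}.

Now put $\tga^{-1}=\ga^{-1}+B\ot B$. This transformation is regular, and it preserves $a$, $a^\sharp$ and $\nu$. From
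$$
2Ka^\sharp=\ga^{-1}(d\nu|_E)-L_ua^\sharp
$$
we see that $B$ is an algebraic function of $\ga$ and of preserved quantities, and that it vanishes for $a=0$. By the implicit function theorem we can solve for $\ga$ near any cosmological background. The inverse is analytic, but it involves $d\nu$, that is, third derivatives of $\phi$. So the hypothesis on the form of the inverse cannot be omitted either.

We have not classified these two wider families, nor transformations that depend on the curvature. The case $n=3$ is also left open, since the inequality $m\ge3$ was used in each of Lemmas \ref{L2}--\ref{L4}.

\end{document}
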